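\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\calO}{\mathcal{O}}

\title{Many-Hop Relaying \\ from a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that one bit can be relayed over $m$ binary symmetric channels in $\calO(m)$ time. At noise level $\frac1{48}$, a chain of $m$ hops can imitate a chain of $\lceil m/4\rceil$ hops with the same noise level, running at one third of the speed. The transmission time therefore satisfies $T(m)\le 3T(\lceil m/4\rceil)+m$, and so is linear. This proves the main theorem of Ling and Scarlett for their own protocol, with no need to analyze its levels, its blocks, or its two kinds of delay. The same reduction recovers their error decay, their low-noise and high-noise achievability bounds, and $\calO(m+k)$ transmission time for $k$ bits.
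\end{abstract}

\begin{IEEEkeywords}
Information velocity, line networks, many-hop relaying, self-reduction
\end{IEEEkeywords}

\section{Introduction}

A bit that travels along a line of noisy channels has to be corrected on the way, and correction takes time. If the relays only forward, the bit is soon lost. If each relay decodes a repetition code reliably before passing the bit on, then $m$ hops take order $m\log m$ steps. Linear time is nevertheless possible \cite{Kuc93,RS94,LS22}. In this paper, we derive this fact by reducing the problem to a smaller instance of itself.

\subsection{Problem Setup}

Nodes $0,1,\dotsc,m$ lie on a line, and node $0$ holds a bit $\Theta$. In each time step, every node $j<m$ sends a bit to node $j+1$ over a binary symmetric channel (BSC), which adds a noise bit modulo $2$. The noise bits are independent of each other and of $\Theta$. What a relay sends may depend only on what it received in earlier steps. After $n$ steps, node $m$ guesses $\Theta$.

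We call the line a \emph{$p$-chain} if each hop has crossover probability at most $p$; different hops may have different values. An \emph{$(m,n,p,\epsilon)$-protocol} is a deterministic protocol for $m$ hops that takes at most $n$ steps and errs with probability at most $\epsilon$, on every $p$-chain and for each value of $\Theta$.

Let $n^*(m,p)$ be the least time in which error probability $\frac13$ can be reached when $\Theta$ is uniform and all crossover probabilities equal $p\in(0,\frac12)$. The \emph{information velocity} is
\[
v(p)=\liminf_{m\to\infty}\frac{m}{n^*(m,p)}.
\]
We write $\delta=1-2p$ throughout.

\subsection{Contributions and Related Work}

{\bf Contributions.} Ling and Scarlett \cite[Thm.~1]{LS22} showed that for $p\le\frac1{48}$, an explicit protocol has error probability at most $\frac1{12}$ and takes $\calO(m)$ steps. We give a simpler proof, which is contained in Section~\ref{sec:analysis} and yields $n\le 3(m-1)$ for $m\ge2$. The later sections are not needed for it. They use the same reduction to recover the other time and error guarantees of \cite{LS22}.

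The 1-bit protocol is that of \cite{LS22}, as is the estimate $3(4p)^2=48p^2$. What we change is the direction of the induction. The proof in \cite{LS22} builds a long protocol from many overlapping runs of a short one, and so has to follow what happens inside those runs. It assigns levels and block lengths to the nodes, bounds a block error probability at each level, and accounts separately for transmission delay and propagation delay. When $m$ is not a power of four, it also introduces a decoder that simulates extra hops, and then argues that this decoder can be removed.

We instead run the short protocol \emph{once}, as a black box, on imitated channels. Its error guarantee carries over unchanged, so the total time is the only quantity left to track, and powers of four play no special role.

{\bf Related work.} The earliest linear-time protocol that we know of is due to Ku\v{c}era \cite{Kuc93}; see also the account in \cite{PP07}. It places copies of a protocol end to end, and pipelines repeated runs before taking a majority. Like the proof in \cite{LS22}, this requires control of how long each node is busy, in addition to the total time. Rajagopalan and Schulman \cite{RS94} obtained linear time and exponentially small error from tree codes, with inefficient decoding.

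Recently, Scarlett \cite{Sca26} showed that the limit defining $v(p)$ exists and gave a multi-letter formula for it. That work takes the positivity of $v(p)$ from \cite{RS94,LS22}. Erasure channels, where a received symbol can be trusted, are treated in \cite{DPK22,CW26}.

The idea of viewing a noisy system as a simulation of a less noisy system of the same kind comes from fault-tolerant computation. It underlies G\'acs's reliable cellular automata \cite{Gac86} and the level-by-level reduction used for concatenated quantum codes \cite{AGP06}. Here the simulated system is also shorter, by a factor that exceeds the slowdown.

\section{The Protocol and its Guarantees}

\subsection{Protocol and Main Result}

A relay \emph{forwards} if it resends each bit one step after receiving it. The protocol $\Pi_m$ for $m$ hops is defined by two rules:
\begin{itemize}
\item If $m\le4$, then node $0$ sends $\Theta$ once, all relays forward, and node $m$ outputs the bit that arrives in step $m$.
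\item If $m\ge5$, let $m'=\lceil m/4\rceil$. The nodes $0,4,\dotsc,4(m'-1)$ and $m$, called \emph{hubs}, run $\Pi_{m'}$ among themselves, with every bit sent three times and read by majority. All other nodes forward. Each hub starts its clock late by the number of forwarding nodes before it.
\end{itemize}
Unfolding this definition gives the protocol of \cite{LS22}, except for one final vote when $m$ is a power of four. The proof below applies with or without that vote (Appendix~\ref{app:same}). The case $m=1$ is trivial.

\begin{theorem}\label{thm:main}
For every $m\ge2$ and $p\le\frac1{48}$, the protocol $\Pi_m$ takes at most $3(m-1)$ steps and errs with probability at most $\frac1{12}$ on every $p$-chain.
\end{theorem}

\subsection{Analysis of the Protocol}\label{sec:analysis}

We first record what repetition and forwarding do to an arbitrary protocol. Theorem~\ref{thm:main} needs only the cases $r=3$ and $s=4$.

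\begin{lemma}[Repetition]\label{lem:rep}
Let $r$ be odd, and let $q\ge\Pr[\mathrm{Bin}(r,p)>r/2]$; for $r=3$, one can take $q=3p^2$. Then an $(m,n,q,\epsilon)$-protocol yields an $(m,rn,p,\epsilon)$-protocol.
\end{lemma}

\begin{proof}
Replace each step by $r$ steps, in which the bit is repeated and then read by majority. It is flipped exactly when most of its $r$ noise bits equal $1$, and no noise bit is used twice. Hence the given protocol is running on a $q$-chain. The value $3p^2$ is a union bound over the three pairs of noise bits.
\end{proof}

\begin{lemma}[Forwarding]\label{lem:fwd}
Let $s$ be a positive integer, and let $m'=\lceil m/s\rceil$. Then an $(m',n,sp,\epsilon)$-protocol yields an $(m,n+m-m',p,\epsilon)$-protocol.
\end{lemma}

\begin{proof}
Let the hubs $0,s,\dotsc,s(m'-1)$ and $m$ run the given protocol, and let the other $m-m'$ nodes forward. Delay the clock of each hub by the number of forwarding nodes before it. Each forwarding node holds a bit for one step, so a bit sent in step $t$ of one hub's clock arrives in step $t$ of the next hub's clock. It picks up at most $s$ noise bits on the way, and no noise bit is used twice. Hence the given protocol is running on an $sp$-chain, and it ends $m-m'$ steps late.
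\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $p=\frac1{48}$. We use induction on $m$. For $2\le m\le4$, the time is $m\le3(m-1)$ and the error probability is at most $4p=\frac1{12}$.

For $m\ge5$, we have $2\le m'<m$, and $\Pi_m$ is obtained from $\Pi_{m'}$ by Lemma~\ref{lem:rep} followed by Lemma~\ref{lem:fwd}:
\begin{align}
(m',\,n',\,48p^2,\,\epsilon)&\ \longrightarrow\ (m',\,3n',\,4p,\,\epsilon)\nonumber\\
&\ \longrightarrow\ (m,\,3n'+m-m',\,p,\,\epsilon).\label{eq:step}
\end{align}
Since $48p^2=p$, the induction hypothesis lets us take $\epsilon=\frac1{12}$ and $n'=3(m'-1)$. Since $m'-1\le(m-1)/4$, the time is at most
\[
3n'+m-m'=(m-1)+8(m'-1)\le3(m-1).\qedhere
\]
\end{proof}

\subsection{Variations and Discussion}

{\bf Decay of the error probability.} If we keep $p\le\frac1{48}$ as a variable, the same induction bounds the error probability of $\Pi_m$ by
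\begin{equation}\label{eq:decay}
\tfrac1{12}(48p)^{\sqrt m/2}.
\end{equation}
For $m\le4$, this quantity is at least $4p$. For $m\ge5$, we use \eqref{eq:step} with the bound for $m'$ hops at noise level $48p^2$. That bound is $\frac1{12}(48p)^{\sqrt{m'}}$, and $\sqrt{m'}\ge\sqrt m/2$.

{\bf Arbitrary noise.} Let $p<\frac12$. A pattern of $r$ independent $\mathrm{Bernoulli}(p)$ bits with a majority of ones has probability at most $(p(1-p))^{r/2}$. There are at most $2^r$ such patterns, so
\begin{equation}\label{eq:maj}
\Pr[\mathrm{Bin}(r,p)>r/2]\le(1-\delta^2)^{r/2}\le e^{-r\delta^2/2}.
\end{equation}
Let $r$ be the least odd integer with $r\ge8/\delta^2$, so that $r\le10/\delta^2$. Lemma~\ref{lem:rep} then applies to $\Pi_m$ with $q=e^{-4}$. Since $48e^{-4}<e^{-1/8}$, the bound \eqref{eq:decay} gives the following explicit form of \cite[Cor.~1]{LS22}.

\begin{cor}\label{cor:all}
For every $p\in(0,\frac12)$ and $m\ge2$, the protocol $\Pi_m$ with $r$-fold repetition takes $n\le30m/\delta^2$ steps and errs with probability at most $\frac1{12}e^{-\sqrt m/16}$. For fixed $p$, this is $e^{-\Omega(\sqrt n)}$.
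\end{cor}

Appendix~\ref{app:decay} raises the power $\frac12$ to any constant below $1$.

{\bf Computation.} In passing from $\Pi_{m'}$ to $\Pi_m$, each node takes on a constant amount of extra work per step. The number of steps drops by a factor of at least three with each recursive call, so a node performs $\calO(n)$ operations in all.

\section{Low-Noise and High-Noise Asymptotics}

Each of the two extreme regimes needs one further use of one of the lemmas.

\begin{theorem}\label{thm:asym}
We have $v(p)\ge\delta^2/30$ for all $p\in(0,\frac12)$, and $v(p)\ge1-192p$ for $0<p\le\frac1{48}$.
\end{theorem}

\begin{proof}
The first bound follows from Corollary~\ref{cor:all}. For the second, let $s=\lfloor\frac1{48p}\rfloor\ge\frac1{96p}$, let $m>s$, and put $m'=\lceil m/s\rceil$. Applying Lemma~\ref{lem:fwd} to $\Pi_{m'}$ gives error probability at most $\frac1{12}$ in time at most
\[
3(m'-1)+m-m'\le(1+2/s)(m-1).
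\]
Thus $v(p)\ge1-2/s\ge1-192p$.
\end{proof}

The converse $v(p)\le(1-2p)^2$ of \cite[Prop.~1]{LS22}, which we neither use nor reprove, shows that both bounds have the right order.

\section{Multi-Bit Variant}

Now let $\Theta$ consist of $k$ bits. Lemmas~\ref{lem:rep} and~\ref{lem:fwd} do not depend on the message, but repetition would lose a factor of three in rate at every stage. We therefore replace it by a code whose rate is close to one. Iterating codes with summable rate losses goes back to Elias \cite{Eli54}, and is done with Hamming codes in \cite{LS22}. We use row and column parities, so the protocol in this section differs from the one in \cite{LS22}.

\subsection{A Parity Code}

In a \emph{$(b,p)$-chain}, each hop carries one $b$-bit symbol per step. Each use of a hop is \emph{faulty} with probability at most $p$, independently of the other uses. A use that is not faulty delivers its input. A faulty use delivers an arbitrary symbol, which may depend on everything else in the system.

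A $p$-chain is a $(1,p)$-chain. Lemma~\ref{lem:fwd} holds for $(b,p)$-chains with the same proof, where a transmission between hubs counts as faulty if any use along its path is faulty.

\begin{lemma}[Parity]\label{lem:par}
Let $d$ be a positive integer, and let $r=d^2+2d$. An $n$-step protocol for $(d^2b,r^2p^2)$-chains yields an $rn$-step protocol for $(b,p)$-chains, with the same number of hops and the same error bound.
\end{lemma}

\begin{proof}
Write each $d^2b$-bit symbol as a $d\times d$ array of $b$-bit symbols. In $r$ steps, send the entries together with the XOR of each row and of each column. If exactly one row check and exactly one column check fail, the receiver recomputes the entry at their intersection from its row. Otherwise, it leaves the array as received.

A single wrong entry violates just its own row and column checks, and a single wrong check symbol violates only one check. The array is therefore recovered unless at least two of the $r$ uses are faulty. This event has probability at most $r^2p^2$, independently for different arrays.
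\end{proof}

\subsection{The Full Protocol}

For $l\ge1$, set
\[
d_l=l^2,\qquad r_l=d_l^2+2d_l,\qquad s_l=2r_l.
\]
Stage $l$ of the protocol sends $k_l$ symbols of $b_l$ bits over $m_l$ hops, padding the message with zeros as needed. Here $(m_1,k_1,b_1)=(m,k,1)$, and
\[
m_{l+1}=\lceil m_l/s_l\rceil,\quad k_{l+1}=\lceil k_l/d_l^2\rceil,\quad b_{l+1}=d_l^2b_l.
\]
Let $L$ be the first index with $m_L\le s_L$ and $k_L\le d_L^2$.
\begin{itemize}
\item At stage $L$, the symbols are sent one after another, and all relays forward.
\item For $l<L$, stage $l$ is obtained from stage $l+1$ by Lemma~\ref{lem:par} with $d=d_l$, followed by Lemma~\ref{lem:fwd} with $s=s_l$.
\item The full protocol is stage $1$ with $\calO(\delta^{-2})$-fold repetition.
\end{itemize}
The following theorem matches the guarantees of \cite[Thm.~4 and Cor.~2]{LS22}. We exclude the trivial case $m=k=1$.

\begin{theorem}\label{thm:multi}
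For every $p\in(0,\frac12)$, this protocol sends $k$ bits over $m$ hops in $\calO(N/\delta^2)$ steps, where $N=m+k$. As $N\to\infty$, its error probability is at most $\exp(-N^{\Omega(1/\log\log N)})$.
\end{theorem}

\subsection{Analysis of the Protocol}

{\bf Error probability.} Let $p_l=2^{-25}l^{-16}e^{-2^l}$. Since $r_ls_l\le18l^8$ and $l+1\le2l$,
\[
(r_ls_lp_l)^2\le2^{-41}l^{-16}e^{-2^{l+1}}\le p_{l+1}.
\]
Hence stage $l$, on a $(b_l,p_l)$-chain, inherits the error bound of stage $l+1$ on a $(b_{l+1},p_{l+1})$-chain. By \eqref{eq:maj}, $\calO(\delta^{-2})$ repetitions bring the noise level down to $p_1$. A union bound at stage $L$ now bounds the overall error probability by
\[
m_Lk_Lp_L\le s_Lr_Lp_L\le e^{-2^L}.
\]
The definition of $L$ gives $\max\{m,k\}\le s_1\cdots s_L\le(6L^4)^L$. Thus $L=\Omega(\log N/\log\log N)$, which proves the stated decay.

{\bf Transmission time.} Let $n_l$ be the number of steps at stage $l$, and let $c_l=2\prod_{i\ge l}(1+2/i^2)$. We show by downward induction that
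\begin{equation}\label{eq:multi}
n_l\le2(m_l-1)+c_l(k_l-1).
\end{equation}
Since $L$ is minimal and $(m,k)\ne(1,1)$, we have $(m_L,k_L)\ne(1,1)$. Hence $n_L=m_L+k_L-1$ satisfies \eqref{eq:multi}. For $l<L$,
\begin{align*}
n_l&=r_ln_{l+1}+m_l-m_{l+1}\\
&\le\frac{2r_l}{s_l}(m_l-1)+\frac{r_lc_{l+1}}{d_l^2}(k_l-1)+(m_l-1),
\end{align*}
which equals the right-hand side of \eqref{eq:multi}. As $c_1\le2e^{\pi^2/3}<54$, we obtain $n_1\le2m+54k$. This completes the proof of Theorem~\ref{thm:multi}.

{\bf Computation.} At stage $l$, a node handles $\calO(n_lb_l)$ bits with constant work per bit, and $n_lb_l\le n_1$. Since $L=\calO(\log N)$, each node performs $\calO(n\log n)$ operations.

\section{Conclusion}

Positive information velocity follows from one comparison: forwarding shortens a chain by a factor of four, and the noise that it adds can be removed by slowing down by a factor of only three. The argument does not give the exact velocity or exponentially small error. It would be interesting to know whether a reduction that passes soft information between the hubs can reach exponentially small error with a proof of similar length.

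\appendix

\subsection{Relation to the Protocol of Ling and Scarlett}\label{app:same}

In \cite{LS22}, relay $j$ has level $l$ if $4^l$ is the largest power of four dividing $j$. It waits for a block of $3^l$ bits, computes their depth-$l$ recursive majority, and sends the result $3^l$ times. Node $0$ sends $3^L$ copies of $\Theta$, and node $m$ computes a depth-$L$ recursive majority.

For $m\ge2$, the protocol $\Pi_m$ is this protocol with $L=\lfloor\log_4(m-1)\rfloor$. This is clear for $m\le4$, and follows by induction for $m\ge5$. Indeed, the forwarding nodes are those of level $0$, the level of relay $4a$ is one more than that of relay $a$, and $L$ grows by one in passing from $m'$ to $m$. Moreover, the depth-$(l+1)$ recursive majority of a block is the depth-$l$ recursive majority of the majorities of its consecutive triples.

The choice in \cite{LS22} is $L=\lfloor\log_4m\rfloor$, which differs only when $m$ is a power of four. In that case, it amounts to applying our recursive rule at $m=4$ as well. By \eqref{eq:step}, the resulting four-hop protocol takes $6\le3(4-1)$ steps and errs with probability at most $48p^2\le4p$. These are the only facts that we used about the base case. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:all} hold for the protocol exactly as defined in \cite{LS22}.

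\subsection{Faster Decay of the Error Probability}\label{app:decay}

As observed in \cite{LS22}, larger constants give faster decay. Fix an integer $u\ge2$, and replace $3$ and $4$ in the definition of $\Pi_m$ by $r=2u-1$ and $s=2u$. Put $A=(4s)^2$ and $\alpha=\log_su$. We claim that for $m\ge2$ and $Ap\le1$, the time is at most $r(m-1)$ and the error probability is at most $(Ap)^{(m/s)^\alpha}$.

For $m\le s$, the time is $m$ and the error probability is at most $sp\le Ap$, so the claim holds. For $m>s$, let $m'=\lceil m/s\rceil$. By induction, the time is at most
\[
r^2(m'-1)+m-m'\le\Big(1+\frac{r^2-1}{s}\Big)(m-1)=r(m-1).
\]
The hubs see a $p'$-chain with $p'=\binom ru(sp)^u\le(4sp)^u$, so $Ap'\le(Ap)^u\le1$. By induction, the error probability is at most
\[
(Ap)^{u(m'/s)^\alpha}=(Ap)^{(m')^\alpha}\le(Ap)^{(m/s)^\alpha}.
\]

For any fixed $p<\frac12$, Lemma~\ref{lem:rep} and \eqref{eq:maj} reduce the noise level to $\frac1{2A}$ at the cost of a constant factor in time. We obtain $n=\calO(m)$ with error probability $e^{-\Omega(n^\alpha)}$, where $\alpha=1-1/\log_2s$ tends to $1$ as $u$ grows.

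\end{document}
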